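\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\Gb{{\mathfrak b}}
\def\Gn{{\mathfrak n}}
\def\BA{{\mathbf A}}
\def\BB{{\mathbf B}}
\def\BC{{\mathbf C}}
\def\BF{{\mathbf F}}
\def\BK{{\mathbf K}}
\def\BQ{{\mathbf Q}}
\def\BX{{\mathbf X}}
\def\BZ{{\mathbf Z}}
\def\CB{{\mathcal B}}
\def\CI{{\mathcal I}}
\def\CK{{\mathcal K}}
\def\CN{{\mathcal N}}
\def\CR{{\mathcal R}}
\def\CZ{{\mathcal Z}}
\def\DD{{\mathcal D}}
\def\sd{{\mathsf d}}
\def\sD{{\mathsf D}}
\def\zD{{}^0\!D}
\def\ad{{\mathrm{ad}}}
\def\ev{{\mathrm{ev}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
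\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Global structure of differential operators]
{The global structure of the ring of differential operators on a quantized flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ring of differential operators on the quantized flag manifold is presented by the $R$-matrix relations exactly in the regular dominant degrees. We describe its homogeneous components by induced modules, and we study these modules over any field and for any value of $q$. In degree zero this proves a conjecture of Tanisaki at all roots of unity.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Throughout, $G$ is a simply-connected simple algebraic group over $\BC$ with Lie algebra $\Gg$, $H$ is a maximal torus, and $B\supset H$ is the Borel subgroup of the negative roots. We write $\Lambda$ for the weight lattice and $\Lambda^+$ for the set of dominant weights. The quantized flag manifold $\CB_q$ is the non-commutative projective scheme attached to a graded subalgebra $A_q=\bigoplus_{\nu\in\Lambda^+}A_q(\nu)$ of the quantized coordinate algebra $O_q(G)$. The base field is $\BF=\BQ(q^{1/N})$.

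The ring of differential operators $D_q=\bigoplus_{\nu\in\Lambda^+}D_q(\nu)$ is generated inside $\End_\BF(A_q)$ by the left multiplications $\ell_\varphi$ ($\varphi\in A_q$), the operators $\partial_u$ ($u\in U_q(\Gg)$) and the grading operators $\sigma_\lambda$ ($\lambda\in\Lambda$). These generators satisfy the relations of a smash product, and a further family of relations coming from the two universal $R$-matrices. Taking all of these as defining relations gives a graded algebra $\tilde D_q$ and a surjection
\[
\tilde p:\tilde D_q\to D_q .
\]

Tanisaki \cite{TR} described $D_q$ on each standard affine chart of $\CB_q$, and deduced that $\tilde p$ is an isomorphism on each chart. Equivalently, every element of $\Ker\tilde p$ is killed by $A_q(\nu)$ for all sufficiently dominant $\nu$ \cite[Lemma 6.3]{TR}. This is a local statement. It exhibits no degree in which $\tilde p$ is injective, and it does not describe the components $D_q(\nu)$. Our first result does both.

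Let $\rho$ be the sum of the fundamental weights, and let $c_\rho\in A_q(\rho)$ be a highest weight vector. Let $D^f_q(\nu)$ be the span of the operators $\ell_\varphi\partial_u\sigma_{2\lambda}$ with $\varphi\in A_q(\nu)$, $\lambda\in\Lambda$, and $u$ in the ad-finite part $U_q^f(\Gg)$ of $U_q(\Gg)$. One recovers $D_q$ from these spaces by an Ore localization followed by a finite free extension \cite[Theorem 4.1]{TR}. We write $\Ind$ for the quantum induction functor from $B$ to $G$.

\begin{theorem}\label{thm:A}
Let $\nu\in\Lambda^+$.
\begin{itemize}
\item[(i)] The map $\tilde p:\tilde D_q(\nu)\to D_q(\nu)$ is bijective if and only if $\nu\in\rho+\Lambda^+$.
\item[(ii)] We have $\Ker\tilde p=\{P\in\tilde D_q\mid c_\rho P=0\}$, and $A_q(\rho)\Ker\tilde p=0$.
\item[(iii)] For the adjoint action we have $D_q^f(\nu)\cong\Ind(\BF_\nu\otimes O_q(B)_\ad)$.
\end{itemize}
\end{theorem}

Part (i) remains true at roots of unity (Theorem \ref{thm:zeta}). In the singular degrees the kernel is determined by (ii), but we do not give an explicit list of generators for it.

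Theorem \ref{thm:A} is deduced from a result on induced modules, Theorem \ref{thm:ind}, which needs no hypothesis on the field or on $q$. It contains the following statement.

\begin{theorem}\label{thm:B}
Let $\Bbbk$ be any field, and specialize $q^{1/N}$ to any element of $\Bbbk^\times$. Then
\[
R^n\Ind(\Bbbk_\nu\otimes O(B)_\ad)=0\qquad(n>0,\ \nu\in\Lambda^+),
\]
and the canonical map
\[
O(G)_\ad\otimes_{O(H)^{W\circ}}O(H)\to\Ind(O(B)_\ad)
\]
is an isomorphism.
\end{theorem}

The case $\nu=0$ was conjectured by Tanisaki for complex roots of unity of odd order at least the Coxeter number, and prime to $3$ in type $G_2$ (\cite[Conjecture 1.1]{TK}; see also \cite{T2}, \cite{T3}). He asked there whether these restrictions are needed. He proved the conjecture in type $A$ \cite{TK}, and a weak form of it for prime power orders \cite{T3}. For generic $q$ compare \cite{BK}. By Tanisaki's reductions, Theorem \ref{thm:B} gives the derived Beilinson--Bernstein equivalence at roots of unity without the prime power hypothesis (Corollary \ref{cor:BB}). For dominant $\nu$, the vanishing theorem and Theorem \ref{thm:A} (iii) are quantum counterparts of results of Broer \cite{Br}.

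The proofs use excellent filtrations of $B$-modules. For algebraic groups this theory, including the filtration of $O(B)$, is due to Polo, Mathieu and van der Kallen (\cite{Po}, \cite{Ma}, \cite{vdK}). We derive the quantum version from Lusztig's based modules and the decomposition theorem for Demazure crystals (\cite{LLM}, \cite{Jo1}). Canonical bases were used for this purpose by Joseph \cite{Jo2} in the simply-laced case, and for Kempf's vanishing theorem by Ryom-Hansen \cite{RH} and Woodcock \cite{Wo}.

We add two arguments to this theory. First, we write invariants as traces of twisted endomorphisms, and let Demazure operators act on the Grothendieck group of such endomorphisms. The idea of splitting an additive invariant of the flag manifold by Steinberg's basis goes back to Panin \cite{Pa}; see also \cite{SK}. Second, we filter the ideal of $B$ in $O(G)$ along the Bruhat order. In a regular degree, each layer is either accounted for by an $R$-matrix relation or contributes nothing.

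\subsection{}
Section 2 fixes notation and states the known results that we use. Section 3 develops excellent filtrations. Section 4 treats the induced modules. Theorem \ref{thm:A} is proved in Section 5, and Section 6 deals with roots of unity.

\subsection{}
Coproducts are written $\Delta(h)=\sum h_{(0)}\otimes h_{(1)}$, and $S$ is the antipode.

\section{Quantum groups}
\subsection{}
Our conventions are those of \cite{TR}. The simple roots are $\alpha_i$ and the fundamental weights are $\varpi_i$ ($i\in I$). The root lattice is $Q$, its positive cone is $Q^+$, and $W$ is the Weyl group. The invariant form is normalized by $(\alpha,\alpha)=2$ for short roots. We put $|\lambda|=(\lambda,\lambda)^{1/2}$ and fix $N>0$ with $N(\Lambda,\Lambda)\subset\BZ$. The Hopf algebra $U_q(\Gg)$ has generators $e_i,f_i,k_\lambda$ ($\lambda\in\Lambda$), where the $k_\lambda$ are group-like and
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
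\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i\qquad(k_i=k_{\alpha_i}).
\]
We have $S^2(u)=k_{-2\rho}uk_{2\rho}$.

For $J\subset I$ let $w_J$ be the longest element of the parabolic subgroup $W_J$, and put $w_0=w_I$. For $\nu\in\Lambda^+$ put
\[
J(\nu)=\{j\in I\mid\langle\nu,\alpha_j^\vee\rangle=0\}.
\]
We call $\nu$ regular if $J(\nu)=\emptyset$, that is, if $\nu\in\rho+\Lambda^+$. A \emph{lower set} is a subset of $W$ closed downwards in the Bruhat order. The Demazure product $*$ is the associative product on $W$ with $s_i*w=\max(w,s_iw)$.

The Demazure operators
\[
\sd_i(a)=\frac{a-e^{-\alpha_i}s_i(a)}{1-e^{-\alpha_i}}\qquad(a\in\BZ[\Lambda])
\]
define operators $\sd_w$ ($w\in W$) with $\sd_v\sd_w=\sd_{v*w}$. These are linearly independent over $\BZ[\Lambda]$. The ring $\BZ[\Lambda]$ is free of rank $|W_J|$ over $\BZ[\Lambda]^{W_J}$, and the pairing $(a,b)\mapsto\sd_{w_J}(ab)$ is perfect (\cite{St}, \cite[1.6]{KL}). Using dual bases, we can therefore write
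\begin{equation}\label{eq:St}
a=\sum_k a_k\,\sd_{w_J}(e^{\eta_k}a)\qquad(a\in\BZ[\Lambda])
\end{equation}
for certain $a_k\in\BZ[\Lambda]$ and $\eta_k\in\Lambda$. Replacing $(a_k,\eta_k)$ by $(a_ke^{-n\rho},\eta_k+n\rho)$, we may take the $\eta_k$ dominant.

\subsection{}
Until the end of Section 4, $\Bbbk$ is an arbitrary field equipped with a ring homomorphism $\BZ[q^{\pm1/N}]\to\Bbbk$. We work with Lusztig's divided power form, specialized to $\Bbbk$.

For $J\subset I$, a \emph{$P_J$-module} is a locally finite weight module over the subalgebra generated by the Cartan part, all $f_i^{(n)}$, and the $e_j^{(n)}$ with $j\in J$. Their matrix coefficients form a Hopf algebra $O(P_J)$. We have $B=P_\emptyset$ and $G=P_I$. The one-dimensional $B$-module of weight $\lambda$ is $\Bbbk_\lambda$, and its matrix coefficient is $\chi_\lambda$. We regard $O(H)=\bigoplus_\lambda\Bbbk\chi_\lambda$ both as a subalgebra and as a quotient of $O(B)$. For every $B$-module $X$ there is an isomorphism
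\begin{equation}\label{eq:flip}
X\otimes\Bbbk_\mu\cong\Bbbk_\mu\otimes X,\qquad v\otimes1\mapsto1\otimes k_{-\mu}v .
\end{equation}

The algebra $O(P_J)$ is a bimodule by $(u\cdot g\cdot u')(x)=g(u'xu)$. A bimodule has the adjoint action
\[
\ad(u)g=\sum u_{(0)}\cdot g\cdot S^{-1}u_{(1)},
\]
which we indicate by the subscript $\ad$. For a finite-dimensional module $X$ we make $X^*$ a left module through $S^{-1}$. The matrix coefficient map $X\otimes X^*\to O(P_J)_\ad$ is then a homomorphism. If $\{v_a\}$, $\{v^a\}$ are dual bases, then $f\mapsto\sum_af(k_{-2\rho}v_a)\otimes v^a$ identifies $\Hom_B(X,X')$ with $(X'\otimes X^*)^B$. Consequently
\begin{equation}\label{eq:ext}
\Ext^n_B(X,X')\cong H^n(B,X'\otimes X^*).
\end{equation}

\subsection{}
Let $\Ind_J$ be the right adjoint of restriction from $P_J$ to $B$. We write $\Ind=\Ind_I$ and $\Ind_j=\Ind_{\{j\}}$, and we often restrict the values of these functors back to $B$. The counit is denoted by $\ev$. We use the following formal properties (see \cite{APW}, \cite{T3}).

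The functor $\Ind_J$ is left exact, commutes with direct limits, and is the identity on $P_J$-modules. We have $\Ind_J\Ind_j=\Ind_J$ for $j\in J$, and $\Ind_JO(B)=O(P_J)$. The functors $R^n\Ind_J$ commute with tensoring by a $P_J$-module on either side; this is the \emph{tensor identity}. If $\langle\lambda,\alpha_j^\vee\rangle\geqq0$, then $\dim\Ind_j\Bbbk_\lambda=\langle\lambda,\alpha_j^\vee\rangle+1$.

For $\lambda\in\Lambda^+$ let $V(\lambda)$ be the Weyl module, with highest weight vector $v_\lambda$. The dual Weyl module is
\[
A(\lambda)=\Ind\Bbbk_\lambda=\{\varphi\in O(G)\mid\varphi(bx)=\chi_\lambda(b)\varphi(x)\},
\]
where $b$ runs over the Borel part. Here $\ev(\varphi)=\varphi(1)$. A finite-dimensional $G$-module is \emph{good} if it has a filtration by dual Weyl modules.

Let $O(G)_{\leqq r}$ be the span of the matrix coefficients of the $G$-modules whose weights have norm at most $r$. It has a bimodule filtration with subquotients
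\begin{equation}\label{eq:PW}
A(\lambda)\otimes V(\lambda)^*\qquad(\lambda\in\Lambda^+,\ |\lambda|\leqq r),
\end{equation}
each occurring once (\cite[29.3]{Lb}, \cite[Section 3]{T3}). In particular the left regular module $O(G)$ is a union of good modules. It is injective, and $(O(G)\otimes V)^G\cong V$ for a $G$-module $V$, so $R^n\Ind X\cong H^n(B,O(G)\otimes X)$. This gives the following principle.
\begin{itemize}
\item[(T)] If $H^n(B,Y\otimes X)=0$ for all good $Y$, then $R^n\Ind X=0$. A map of $G$-modules is injective (resp.\ surjective) if it is so after applying $(Y\otimes-)^G$ for all good $Y$.
\end{itemize}

\subsection{}
Let $\BB(\lambda)$ be the canonical basis of $V(\lambda)$, identified with its crystal. The Demazure module $V_w(\lambda)$ is generated under the $e_i^{(n)}$ by the extremal vector of weight $w\lambda$. The facts below hold over $\BZ[q^{\pm1}]$, and hence over $\Bbbk$.

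\begin{itemize}
\item[(C1)] (\cite{Ka}, \cite[Section 3]{RH}) The module $V_w(\lambda)$ is spanned by a subset $\BB_w(\lambda)$ of $\BB(\lambda)$. An $i$-string meets $\BB_w(\lambda)$ in the empty set, in its top element, or in the whole string. The union of the $i$-strings meeting $\BB_w(\lambda)$ is $\BB_{s_i*w}(\lambda)$. We have $V_{s_i*w}(\lambda)=\sum_nf_i^{(n)}V_w(\lambda)$ and $\ch V_{s_i*w}(\lambda)=\sd_i\ch V_w(\lambda)$. Over the $e_i^{(n)}$ and the Cartan part, $V_w(\lambda)$ has a filtration with one layer for each $i$-string meeting $\BB_w(\lambda)$. This layer is either the rank one Weyl module of the string or its highest weight line.
\item[(C2)] (\cite{Li}, \cite[6.4]{JoB}) For $b\in\BB(\lambda)$ there is $\iota(b)\in W$ such that $b\in\BB_w(\lambda)$ if and only if $\iota(b)\leqq w$.
\item[(C3)] (\cite[27.1, 27.3]{Lb}) The module $V(\lambda)\otimes V(\nu)$ has a canonical basis indexed by the crystal $\BB(\lambda)\times\BB(\nu)$. The element indexed by $(b,v_\nu)$ is $b\otimes v_\nu$, because the quasi-$R$-matrix fixes this vector. We have $\tilde e_i(b,v_\nu)=(\tilde e_ib,v_\nu)$ if $\varepsilon_i(b)>\langle\nu,\alpha_i^\vee\rangle$, and $\tilde e_i(b,v_\nu)=0$ otherwise. Number the components $C_k\cong\BB(\eta_k)$ of the crystal in any way such that $|\eta_1|\geqq|\eta_2|\geqq\cdots$. Then each $C_1\cup\dots\cup C_k$ spans a submodule, and the $k$-th subquotient is $V(\eta_k)$ with its canonical basis.
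\item[(C4)] (\cite{LLM}, \cite{Jo1}) The set $\BB_w(\lambda)\times\{v_\nu\}$ meets each $C_k$ either in the empty set or in some $\BB_x(\eta_k)$. (These references write the tensor factors in the opposite order.)
\end{itemize}

Contravariant duality $X\mapsto X^\vee$ is defined by the anti-automorphism which fixes $k_\lambda$ and sends $e_i\mapsto q_ik_if_i$, $f_i\mapsto q_ik_i^{-1}e_i$, where $q_i=q^{(\alpha_i,\alpha_i)/2}$. It preserves characters and tensor products, and $V(\lambda)^\vee=A(\lambda)$. By (C3) the multiplication $A(\lambda)\otimes A(\nu)\to A(\lambda+\nu)$ is surjective. Put
\[
P(w\lambda)=V_w(\lambda)^\vee\qquad(w\in W,\ \lambda\in\Lambda^+).
\]
For each $\xi\in\Lambda$ this defines a $B$-module $P(\xi)$ with simple socle $\Bbbk_\xi$. Note that $P(\lambda)=\Bbbk_\lambda$ and $P(w_0\lambda)=A(\lambda)$. For $\BX\subset\BB(\lambda)$ we write $\BX^\perp$ for the annihilator of $\BX$ in $A(\lambda)$.

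\section{Excellent filtrations}
\subsection{}
A finite-dimensional $B$-module is \emph{excellent} if it has a filtration whose subquotients are of the form $P(\xi)$.

\begin{lemma}\label{lem:Mathieu}
Let $\lambda,\nu\in\Lambda^+$.
\begin{itemize}
\item[(i)] If $X$ is excellent, so is $\Bbbk_\nu\otimes X$.
\item[(ii)] Let $\BX\subset\BB(\lambda)$ be a union of sets $\BB_w(\lambda)$. Assume $\tilde f_j\BX\subset\BX\cup\{0\}$ for $j\in J(\nu)$. Then $\Bbbk_\nu\otimes\BX^\perp$ is excellent.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:flip} we may put $\Bbbk_\nu$ on the right. The subspace $V_w(\lambda)\otimes v_\nu$ of $V(\lambda)\otimes V(\nu)$ is spanned by canonical basis elements. Intersect it with the filtration of (C3). By (C4) and (C1) the non-zero layers are Demazure modules. Dualizing gives (i).

For (ii), the set $\BX\times\{v_\nu\}$ is closed under the $\tilde e_i$. We claim that $(\BB(\lambda)\setminus\BX)\times\{v_\nu\}$ is closed under them too. Suppose $\varepsilon_i(b)>\langle\nu,\alpha_i^\vee\rangle$ and $\tilde e_ib\in\BX$. If $i\in J(\nu)$, then $b\in\BX$ by assumption. Otherwise $\varepsilon_i(b)\geqq2$, so $\tilde e_ib$ is not the top of its string, and $b\in\BX$ by (C1). This proves the claim.

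The $\tilde e_i$ carry every element of $C_k$ to its highest element. Hence $C_k$ meets at most one of the two sets. It follows that the quotient of $V(\lambda)\otimes v_\nu$ by the span of $\BX\times\{v_\nu\}$ is filtered by some of the layers found above for $w=w_0$. Its dual is $\BX^\perp\otimes\Bbbk_\nu$.
\end{proof}

\subsection{}
Fix a total order $\prec$ on $\Lambda$ such that $\xi'\prec\xi$ whenever $|\xi'|<|\xi|$, or $|\xi'|=|\xi|$ and $\xi'-\xi\in Q^+\setminus\{0\}$. The weight $\xi$ has multiplicity one in $P(\xi)$, and all the other weights of $P(\xi)$ are $\prec\xi$.

\begin{proposition}\label{prop:hw}
Let $r\geqq0$. The finite-dimensional $B$-modules whose weights have norm at most $r$ form a highest weight category for $\prec$, with costandard objects $P(\xi)$. Each of its indecomposable injective objects is a term of an excellent filtration of some $A(\mu)\otimes\Bbbk_\nu$ with $\mu,\nu\in\Lambda^+$.
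\end{proposition}
\begin{proof}
Let $|\xi|\leqq r$. For $\mu$ sufficiently dominant, $\nu=\xi-w_0\mu$ is dominant. The module $A(\mu)\otimes\Bbbk_\nu$ has simple socle $\Bbbk_\xi$, so it embeds in the injective hull of $\Bbbk_\xi$. For large $\mu$ this embedding is bijective in all weights of norm at most $r$.

The proof of Lemma \ref{lem:Mathieu} gives a filtration of $A(\mu)\otimes\Bbbk_\nu$ by modules $P(\xi')$, with $|\xi'|$ weakly increasing from the bottom. By (C3), any layer of least norm can be placed at the bottom. Such a layer therefore has socle $\Bbbk_\xi$ and equals $P(\xi)$. There is only one, since $\xi$ has multiplicity one. All other layers satisfy $|\xi'|>|\xi|$.

The layers with $|\xi'|\leqq r$ form a submodule lying in our category. The socle of the quotient has only weights of norm greater than $r$. Hence this submodule is the injective hull of $\Bbbk_\xi$ in our category, and it has the required filtration.
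\end{proof}

Let $\Delta_B(\xi)$ be the standard object with head $\Bbbk_\xi$; it does not depend on $r\geqq|\xi|$. Extension groups of finite-dimensional $B$-modules are the direct limits of those in the above categories. The general theory (\cite{CPS}, \cite[Appendix]{Do}) thus gives the following.
\begin{itemize}
\item[(H1)] If $X$ is excellent, then $\Ext^n_B(\Delta_B(\xi),X)=0$ for $n>0$, and the dimension of $\Hom_B(\Delta_B(\xi),X)$ is the multiplicity of $P(\xi)$ in $X$. The cokernel of an injection of excellent modules is excellent.
\item[(H2)] Let $O_\xi\subset O(B)$ be spanned by the matrix coefficients of the modules with all weights $\preceq\xi$. The $O_\xi$ form an exhaustive bimodule filtration with subquotients $P(\xi)\otimes\Delta_B(\xi)^*$.
\item[(H3)] There is a tilting module $T(\xi)$ with all weights $\preceq\xi$. It contains $\Delta_B(\xi)$, with quotient filtered by standard objects, and it maps onto $P(\xi)$ with excellent kernel.
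\end{itemize}

\begin{lemma}\label{lem:ind}
\begin{itemize}
\item[(i)] We have $\Ind_JP(w\lambda)=P((w_J*w)\lambda)$ for $\lambda\in\Lambda^+$.
\item[(ii)] If $X$ is excellent, then $R^n\Ind_JX=0$ for $n>0$, and $\Ind_JX$ is excellent.
\item[(iii)] If $X$ is excellent and $Y$ is good, then $Y\otimes X$ is excellent.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By transitivity we may assume $J=\{j\}$. The natural map $P((s_j*w)\lambda)\to\Ind_jP(w\lambda)$ is injective, since $V_w(\lambda)$ generates $V_{s_j*w}(\lambda)$. Filter $P(w\lambda)$ first by the classes of its weights modulo $\BZ\alpha_j$, and then as in (C1). The layers are $B$-modules, and $\Ind_j$ of each layer has the dimension of the corresponding $j$-string. By left exactness $\dim\Ind_jP(w\lambda)\leqq|\BB_{s_j*w}(\lambda)|$, which proves (i).

(ii) Let $\delta(X)$ be the sum of the coefficients of $\sd_{w_J}\ch X$. It is additive in $X$. By (i) and left exactness, $\dim\Ind_JX\leqq\delta(X)$ for excellent $X$. If equality holds for the middle term of a short exact sequence of excellent modules, then it holds for the outer terms. Equality holds for $A(\mu)\otimes\Bbbk_\nu$ by the tensor identity. Hence it holds for the injective objects of Proposition \ref{prop:hw}, and then for every excellent $X$ by (H1).

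Thus $\Ind_J$ is exact on excellent modules, and it preserves them by (i). The injective hull of an excellent module $X$ is a union of excellent modules $X'\supset X$, and each $X'/X$ is excellent. Dimension shifting gives the vanishing.

(iii) For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ we have
\[
A(\mu)\otimes P(w\lambda)=\Ind_{i_1}\cdots\Ind_{i_k}(A(\mu)\otimes\Bbbk_\lambda),
\]
which is excellent by Lemma \ref{lem:Mathieu} and (ii).
\end{proof}

\subsection{}\label{ss:K}
For a word $\underline w=(i_1,\dots,i_k)$ put $w=s_{i_1}*\dots*s_{i_k}$ and $\Ind_{\underline w}=\Ind_{i_1}\cdots\Ind_{i_k}$. There is a natural map $\Ind X\to\Ind_{\underline w}X$. For $X=P(x\lambda)$ it is the surjection $A(\lambda)\to P((w*x)\lambda)$, so it is surjective for all excellent $X$. Likewise $\Ind_JX\cong\Ind_{\underline w}X$ for excellent $X$ when $\underline w$ is a reduced word for $w_J$.

The kernel $\CK_w(X)$ of $\Ind X\to\Ind_{\underline w}X$ depends only on $w$, and $\CK_w(X)\subset\CK_v(X)$ for $v\leqq w$. Indeed, this is clear for $X=A(\mu)\otimes\Bbbk_\nu$ by the tensor identity. Any $X$ embeds in a direct limit of sums of such modules, and the functors involved are left exact.

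For a lower set $\Gamma$ put
\[
\CK_\Gamma(X)=\bigcap_{w\in\Gamma}\CK_w(X)\subset\Ind X .
\]
By the lifting property of the Bruhat order, $y\leqq w*s_i$ if and only if $\min(y,ys_i)\leqq w$. Combining this with (C2), we find for $x\in W$ and $b\in\BB(\lambda)$ an element $\iota_x(b)\in W$ such that $b\in\BB_{w*x}(\lambda)$ if and only if $\iota_x(b)\leqq w$. Therefore
\begin{equation}\label{eq:KP}
\CK_\Gamma(P(x\lambda))=\Bigl(\bigcup_{w\in\Gamma}\BB_{w*x}(\lambda)\Bigr)^\perp
=\{b\mid\iota_x(b)\in\Gamma\}^\perp .
\end{equation}

\begin{lemma}\label{lem:K}
Let $\Gamma,\Gamma'$ be lower sets, and let $X$ be excellent.
\begin{itemize}
\item[(i)] The functor $\CK_\Gamma$ is exact on excellent modules, and $\CK_\Gamma(X)+\CK_{\Gamma'}(X)=\CK_{\Gamma\cap\Gamma'}(X)$.
\item[(ii)] If $\nu\in\Lambda^+$ and $W_{J(\nu)}\Gamma=\Gamma$, then $\Bbbk_\nu\otimes\CK_\Gamma(X)$ is excellent.
\item[(iii)] If $\Gamma W_J=\Gamma$, then $\CK_\Gamma(\Ind_JX)=\CK_\Gamma(X)$.
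\end{itemize}
\end{lemma}
\begin{proof}
(i) Exactness is clear if $\Gamma$ is empty or has a greatest element. Otherwise $\Gamma=\Gamma_1\cup\Gamma_2$ with smaller lower sets, and $\CK_\Gamma$ is the kernel of the difference map
\[
\CK_{\Gamma_1}\oplus\CK_{\Gamma_2}\to\CK_{\Gamma_1\cap\Gamma_2}.
\]
By induction the source and the target are exact on excellent modules. The map is surjective on each $P(\xi)$ by \eqref{eq:KP}, hence on all excellent modules. So its kernel is exact. The same surjectivity argument proves the second assertion.

(ii) By (i) we may take $X=P(x\lambda)$. Apply Lemma \ref{lem:Mathieu} (ii) to \eqref{eq:KP}.

(iii) Each maximal element of $\Gamma$ has a reduced word ending with a reduced word for $w_J$.
\end{proof}

\subsection{}
Let $\Phi$ be a $\Bbbk$-linear endofunctor of the category of $B$-modules which commutes with direct limits. Apply it to the left regular module $O(B)$. By functoriality the right action on $O(B)$ makes $\Phi(O(B))$ a bimodule. We write $\Phi_\ad$ for this space with the adjoint action. We call $\Phi$ \emph{admissible} if it is exact on excellent modules and preserves them.

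\begin{proposition}\label{prop:adm}
Let $\Phi$ be admissible, and let $Y$ be good. For $n>0$ we have $H^n(B,Y\otimes\Phi_\ad)=0$ and $R^n\Ind\Phi_\ad=0$. The space $(Y\otimes\Phi_\ad)^B$ has an exhaustive filtration with subquotients
\[
\Hom_B(\Delta_B(\xi),Y\otimes\Phi(P(\xi)))\qquad(\xi\in\Lambda).
\]
\end{proposition}
\begin{proof}
By (H2), $\Phi_\ad$ is filtered by the modules $\Phi(P(\xi))\otimes\Delta_B(\xi)^*$. The module $Y\otimes\Phi(P(\xi))$ is excellent by Lemma \ref{lem:ind} (iii). Now use \eqref{eq:ext}, (H1) and (T).
\end{proof}

For a lower set $\Gamma$ put $\CI_\Gamma=(\CK_\Gamma)_\ad$. This is a $B$-submodule of $O(G)_\ad$. Since $O(B)$ is a union of excellent modules, we have
\begin{equation}\label{eq:I}
\CI_\Gamma+\CI_{\Gamma'}=\CI_{\Gamma\cap\Gamma'},\qquad
\CI_\Gamma\cap\CI_{\Gamma'}=\CI_{\Gamma\cup\Gamma'},\qquad
O(G)/\CI_{W_J}=O(P_J).
\end{equation}
In particular $\CI_W=0$. By Lemma \ref{lem:K} and Proposition \ref{prop:adm},
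\begin{equation}\label{eq:van}
H^1(B,Y\otimes\Bbbk_\nu\otimes\CI_\Gamma)=0
\qquad(Y\text{ good},\ W_{J(\nu)}\Gamma=\Gamma).
\end{equation}

\section{Induced modules}
\subsection{}
For $\nu\in\Lambda^+$ put
\[
E(\nu)=A(\nu)\otimes O(G)_\ad=\Ind(\Bbbk_\nu\otimes O(G)_\ad),\qquad
M(\nu)=\Ind(\Bbbk_\nu\otimes O(B)_\ad).
\]
Right multiplication by $O(H)$ commutes with the adjoint action on $O(B)$, so $M(\nu)$ is an $O(H)$-module. Let
\[
\pi_\nu:E(\nu)\otimes O(H)\to M(\nu)
\]
be the $G$-homomorphism with $\ev\,\pi_\nu(\varphi\otimes g\otimes\chi)=\varphi(1)\,(g|_B)\chi$. Here $G$ acts trivially on $O(H)$.

Define an isomorphism $\theta:\Bbbk[\Lambda]\to O(H)$ by $\theta(e^\lambda)=q^{-(2\rho,\lambda)}\chi_\lambda$, and put $O(H)^{W\circ}=\theta(\Bbbk[\Lambda]^W)$. For a good module $V$ define $\ch_qV\in O(G)$ by $(\ch_qV)(u)=\Tr_V(uk_{-2\rho})$. These elements span a subalgebra $Z$ of $O(G)$. Right multiplication by $Z$ commutes with the adjoint action. Restriction to $B$ sends $\ch_qV$ to $\theta(\ch V)$, and identifies $Z$ with $O(H)^{W\circ}$.

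Suppose that $\mu$ and $\nu-\mu$ are dominant. We define two $G$-homomorphisms
\[
m_\mu,\ m'_\mu:A(\nu-\mu)\otimes A(\mu)\otimes O(G)_\ad\to E(\nu).
\]
The first is $m_\mu(\psi\otimes\varphi\otimes g)=\psi\varphi\otimes g$. For the second, note that $\varphi\otimes g\mapsto\varphi g\otimes1$ is a $B$-homomorphism $A(\mu)\otimes O(G)_\ad\to O(G)_\ad\otimes\Bbbk_\mu$. In view of \eqref{eq:flip}, we may define $m'_\mu$ by
\begin{equation}\label{eq:m'}
\ev\,m'_\mu(\psi\otimes\varphi\otimes g)=\psi(1)\,\ad(k_{-\mu})(\varphi g).
\end{equation}
In $O(B)$ we have $\varphi|_B=\varphi(1)\chi_\mu$ and $\ad(k_{-\mu})(\chi_\mu g)=g\chi_\mu$. Hence the elements
\begin{equation}\label{eq:rel}
m'_\mu(x)\otimes1-m_\mu(x)\otimes\chi_\mu
\end{equation}
lie in $\Ker\pi_\nu$.

\begin{theorem}\label{thm:ind}
Let $\nu\in\Lambda^+$.
\begin{itemize}
\item[(i)] We have $R^n\Ind(\Bbbk_\nu\otimes O(B)_\ad)=0$ for $n>0$.
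\item[(ii)] The map $\pi_\nu$ is surjective.
\item[(iii)] The map $\pi_0$ induces an isomorphism $O(G)_\ad\otimes_ZO(H)\cong M(0)$.
\item[(iv)] If $\nu$ is regular, then $\Ker\pi_\nu$ is generated as an $O(H)$-module by the elements \eqref{eq:rel}, where $\mu$ and $\nu-\mu$ are dominant.
\end{itemize}
\end{theorem}

Part (i) is Proposition \ref{prop:adm} for the functor $\Bbbk_\nu\otimes-$, which is admissible by Lemma \ref{lem:Mathieu}. The rest of this section proves the other parts.

\subsection{}
Fix $J\subset I$ and a finite-dimensional $P_J$-module $V$. Consider the pairs $(X,f)$ consisting of a finite-dimensional $B$-module $X$ and a homomorphism $f:X\to V\otimes X$. They form an abelian category. Its Grothendieck group $\BK$ is a $\BZ[\Lambda]$-module by $e^\lambda[X,f]=[X\otimes\Bbbk_\lambda,f\otimes1]$.

\begin{proposition}\label{prop:K0}
If $X$ is excellent, then $[X,f]$ is a $\BZ[\Lambda]$-linear combination of classes $[X',f']$ in which $X'$ is a $P_J$-module.
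\end{proposition}
\begin{proof}
Let $j\in J$, and put $\omega=\varpi_j$ and $\omega'=s_j\omega$. The module $V_j=\Ind_j\Bbbk_\omega$ fits into an exact sequence
\[
0\to\Bbbk_{\omega'}\to V_j\to\Bbbk_\omega\to0 .
\]
Call a module $j$-dominant if $\langle\lambda,\alpha_j^\vee\rangle\geqq0$ for all its weights $\lambda$. Such modules are $\Ind_j$-acyclic, by Lemma \ref{lem:ind} and the tensor identity. Tensor the above sequence with one-dimensional modules. Descending induction on $\langle\lambda,\alpha_j^\vee\rangle$ then shows that $\bigoplus_nR^n\Ind_j\Bbbk_\lambda$ is finite-dimensional for every $\lambda$.

Using the tensor identity for $V$, we may therefore define an operator on $\BK$ by
\[
\sD_j[X,f]=\sum_n(-1)^n[R^n\Ind_jX,\,R^n\Ind_jf].
\]
The ring $\BZ[\Lambda]^{s_j}$ is generated by the characters of $V_j$ and of the one-dimensional $P_{\{j\}}$-modules. By the tensor identity on the right, $\sD_j$ commutes with this ring.

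For $j$-dominant $X$ consider the natural complex
\begin{equation}\label{eq:seq}
0\to(\Ind_jX)\otimes\Bbbk_{\omega'}\to\Ind_j(X\otimes\Bbbk_\omega)\xrightarrow{\ev}X\otimes\Bbbk_\omega\to0 .
\end{equation}
Its first map is the restriction of $(\Ind_jX)\otimes V_j=\Ind_j(X\otimes V_j)\to\Ind_j(X\otimes\Bbbk_\omega)$. We claim that \eqref{eq:seq} is exact. All three terms are exact in $X$, so we may take $X=\Bbbk_\lambda$. The socle of the first term has weight $s_j\lambda+\omega'$, which does not occur in $\Ind_j\Bbbk_{\lambda+\omega'}$. So the first map is injective, and exactness follows by counting dimensions.

The sequence \eqref{eq:seq} is compatible with $f$. Hence, for any pair $(X,f)$, the operator $\sD_je^\omega-e^{\omega'}\sD_j-e^\omega$ kills $e^{n\omega}[X,f]$ for all large $n$. This operator commutes with $\BZ[\Lambda]^{s_j}$, and
\[
e^{n\omega}=e^{-\omega-\omega'}\bigl((e^\omega+e^{\omega'})e^{(n+1)\omega}-e^{(n+2)\omega}\bigr).
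\]
By descending induction on $n$ it kills $[X,f]$. Since $1$ and $e^\omega$ form a basis of $\BZ[\Lambda]$ over $\BZ[\Lambda]^{s_j}$, we obtain
\begin{equation}\label{eq:Leib}
\sD_j\,a=s_j(a)\,\sD_j+\frac{a-s_j(a)}{1-e^{-\alpha_j}}\qquad(a\in\BZ[\Lambda]).
\end{equation}
The operator $\sd_j$ satisfies the same relation.

Take a reduced word $\underline w$ for $w_J$, and take $a_k,\eta_k$ as in \eqref{eq:St}. Moving the scalars to the left by \eqref{eq:Leib} gives
\[
\sum_ka_k\,\sD_{\underline w}\,e^{\eta_k}=\sum_{\underline v}b_{\underline v}\,\sD_{\underline v}\qquad(b_{\underline v}\in\BZ[\Lambda]),
\]
where $\underline v$ runs over the subwords of $\underline w$. The same formula holds with $\sd$ in place of $\sD$, and its left side is then the identity. By linear independence of the $\sd_v$, the sum of the $b_{\underline v}$ with a given Demazure product $v$ is $1$ for $v=1$ and $0$ otherwise.

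Now let $X$ be excellent. Then $\sD_{\underline v}[X,f]$ is the class of the quotient $\Ind_{\underline v}X$ of $\Ind_JX$, with the induced map. By \ref{ss:K} this quotient depends only on $v$. The modules $X\otimes\Bbbk_{\eta_k}$ are also excellent. We conclude that
\[
[X,f]=\sum_ka_k\,[\Ind_J(X\otimes\Bbbk_{\eta_k}),\,\Ind_J(f\otimes1)].\qedhere
\]
\end{proof}

\subsection{}
We prove Theorem \ref{thm:ind} (ii). Let $Y$ be good, and put $J=J(\nu)$ and $V=Y\otimes\Bbbk_\nu$. Then $V$ is a $P_J$-module. By (T) it suffices to show that $(V\otimes O(B)_\ad)^B$ is generated over $O(H)$ by the image of $(V\otimes O(G)_\ad)^B$.

For a pair $(X,f)$ let $t(X,f)\in(V\otimes O(B)_\ad)^B$ be the image of
\[
\sum_af(k_{-2\rho}v_a)\otimes v^a\in V\otimes X\otimes X^*
\]
under the matrix coefficient map. This trace is additive on short exact sequences. It thus defines a map on $\BK$, and $t(az)=t(z)\theta(a)$ for $a\in\BZ[\Lambda]$ and $z\in\BK$.

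The traces of excellent modules span $(V\otimes O(B)_\ad)^B$. To see this, use the filtration of Proposition \ref{prop:adm}, and let $h\in\Hom_B(\Delta_B(\xi),V\otimes P(\xi))$. The functor $V\otimes-$ preserves excellent modules. By (H1) and (H3), $h$ extends to $T(\xi)\to V\otimes P(\xi)$, and this map lifts to $f:T(\xi)\to V\otimes T(\xi)$. The element $t(T(\xi),f)$ lies in $V\otimes O_\xi$. Modulo the preceding term of the filtration, the matrix coefficient map of $T(\xi)$ is the projection $T(\xi)\otimes T(\xi)^*\to P(\xi)\otimes\Delta_B(\xi)^*$. So the leading term of $t(T(\xi),f)$ is $h$, and our assertion follows by induction along $\prec$.

By Proposition \ref{prop:K0}, the space $(V\otimes O(B)_\ad)^B$ is therefore generated over $O(H)$ by traces of $P_J$-modules. Such a trace comes from $(V\otimes O(P_J)_\ad)^B$. By \eqref{eq:I}, and \eqref{eq:van} for $\Gamma=W_J$, it lifts to $(V\otimes O(G)_\ad)^B$. This proves (ii).

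\subsection{}
We prove Theorem \ref{thm:ind} (iii). Let $Y$ be good, let $Y_0$ be its zero weight space, and put
\[
d=\dim Y_0,\qquad E^Y=(Y\otimes O(G)_\ad)^G,\qquad M^Y=(Y\otimes O(B)_\ad)^B .
\]
The algebra $O(H)$ is free of rank $|W|$ over $Z$. We have just shown that $E^Y\otimes_ZO(H)\to M^Y$ is surjective, and by (T) it remains to show that it is injective. This follows from the three statements below.

\emph{The $Z$-module $E^Y$ is torsion free.} Let $0\ne g\in O(G)$. Choose homogeneous elements $y$ and $x$ of the negative and positive parts of the Lusztig form, of least total height, such that $g_{y,x}:h\mapsto g(yhx)$ is a non-zero element of $O(H)$. For $0\ne z\in Z$, minimality shows that $(gz)_{y,x}$ is the product of $g_{y,x}$ and a translate of $z|_H$. Hence $gz\ne0$.

\emph{The rank of $E^Y$ over $Z$ is at most $d$.} Let $n(r)$ be the number of dominant weights of norm at most $r$. Evaluation at $v_\lambda$ embeds
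\[
\Hom_G(V(\lambda),Y\otimes A(\lambda))=\Hom_B(V(\lambda),Y\otimes\Bbbk_\lambda)
\]
into $Y_0$. So $\dim(Y\otimes O(G)_{\leqq r})^G\leqq d\,n(r)$ by \eqref{eq:PW}. On the other hand $\dim(Z\cap O(G)_{\leqq r})\geqq n(r)$. If $E^Y$ contains $s$ elements independent over $Z$, it follows that $s\,n(r)\leqq d\,n(r+r_0)$ for some $r_0$ and all $r$. Letting $r\to\infty$ gives $s\leqq d$.

\emph{The rank of $M^Y$ over $O(H)$ is at least $d$.} Take $\lambda\in\Lambda^+$ such that all weights of $Y\otimes\Bbbk_\lambda$ are dominant. A composition series of $Y\otimes\Bbbk_\lambda$ is then an excellent filtration. By (H1) the space $\Hom_B(\Delta_B(\lambda),Y\otimes P(\lambda))$ has dimension $d$, and evaluation at the generator identifies it with $Y_0$.

Let $y_1,\dots,y_d$ be a basis of $Y_0$. By Proposition \ref{prop:adm} there are $d$ elements of $M^Y$ whose images under the restriction map $M^Y\to Y_0\otimes O(H)$ have the form
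\[
y_a\otimes\chi_\lambda+\sum_{\xi\prec\lambda}y_{a,\xi}\otimes\chi_\xi\qquad(a=1,\dots,d).
\]
A sum of $d$ weights of norm at most $|\lambda|$ equals $d\lambda$ only if each of them is $\lambda$. So $\chi_{d\lambda}$ has coefficient $1$ in the determinant of these images, and the $d$ elements are independent over $O(H)$.

This proves (iii), and with it Theorem \ref{thm:B}.

\subsection{}
For a lower set $\Gamma$ put
\[
L_\Gamma=\Ind(\Bbbk_\nu\otimes\CI_\Gamma)\subset E(\nu).
\]
Note that $L_{\{1\}}$ is the kernel of $\pi_\nu$ on $E(\nu)\otimes1$. Part (iv) rests on two properties of these modules.

\begin{proposition}\label{prop:key1}
Let $\mu$ and $\mu'=\nu-\mu$ be dominant. Let $\Gamma$ be a non-empty lower set with $W_{J(\mu')}\Gamma W_{J(\mu)}=\Gamma$. Then $L_\Gamma\subset m'_\mu(\Ker m_\mu)$.
\end{proposition}
\begin{proof}
Put $J=J(\mu)$. For excellent $X$ we have an exact sequence
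\[
0\to\Bbbk_\mu\otimes\CK_{W_J}(X)\to\Bbbk_\mu\otimes\Ind X\to\Bbbk_\mu\otimes\Ind_JX\to0 .
\]
Its terms are excellent by Lemmas \ref{lem:Mathieu}, \ref{lem:ind} and \ref{lem:K} (ii). Since $\Bbbk_\mu$ is a $P_J$-module, the last term is $\Ind_J(\Bbbk_\mu\otimes X)$. Apply $\Bbbk_{\mu'}\otimes\CK_\Gamma(-)$. By the tensor identity and Lemma \ref{lem:K} (i), (iii), we get an exact sequence
\[
0\to\Phi(X)\to\Bbbk_{\mu'}\otimes\CK_\Gamma(\Bbbk_\mu)\otimes\Ind X\to\Bbbk_{\mu'}\otimes\CK_\Gamma(\Bbbk_\mu\otimes X)\to0,
\]
where
\[
\Phi(X)=\Bbbk_{\mu'}\otimes\CK_\Gamma\bigl(\Bbbk_\mu\otimes\CK_{W_J}(X)\bigr).
\]
The functor $\Phi$ is admissible by Lemma \ref{lem:K} (i), (ii).

Pass to the limit $X=O(B)$, and identify the left module $\Bbbk_\mu\otimes O(B)$ with $O(B)$ by $1\otimes g\mapsto\chi_\mu g$. Apart from the factor $\Bbbk_{\mu'}$, the last map is the restriction of the left $G$-homomorphism $A(\mu)\otimes O(G)\to O(G)$ which lifts $\varphi\otimes g\mapsto\varphi(1)\chi_\mu\,(g|_B)$. This homomorphism is the multiplication. So for the adjoint actions we have an exact sequence
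\[
0\to\Phi_\ad\to\Bbbk_{\mu'}\otimes\CK_\Gamma(\Bbbk_\mu)\otimes O(G)_\ad\to\Bbbk_\nu\otimes\CI_\Gamma\to0,
\]
whose last map is given by \eqref{eq:m'}.

By Proposition \ref{prop:adm} we have $R^1\Ind\Phi_\ad=0$. Hence $m'_\mu$ maps
\[
\Ind(\Bbbk_{\mu'}\otimes\CK_\Gamma(\Bbbk_\mu))\otimes O(G)_\ad
\]
onto $L_\Gamma$. Since $1\in\Gamma$, the elements of $\CK_\Gamma(\Bbbk_\mu)\subset A(\mu)$ vanish at $1$. So this subspace is killed by $m_\mu$.
\end{proof}

\begin{proposition}\label{prop:key2}
Let $\nu$ be regular, and let $\Gamma$ and $\Gamma'=\Gamma\sqcup\{w\}$ be lower sets. Suppose that some $i\in I$ satisfies
\begin{equation}\label{eq:desc}
s_iw<w,\qquad ws_i<w,\qquad\langle\nu,\alpha_i^\vee\rangle=1 .
\end{equation}
Then $L_\Gamma=L_{\Gamma'}$.
\end{proposition}
\begin{proof}
The functor $\Phi=\Bbbk_\nu\otimes(\CK_\Gamma/\CK_{\Gamma'})$ is admissible by Lemma \ref{lem:K} and (H1). It suffices to show $\Ind\Phi_\ad=0$. By Proposition \ref{prop:adm}, (H1) and (T), this will follow if $P(\xi)$ has multiplicity zero in $Y\otimes\Phi(P(\xi))$ for every $\xi$ and every good $Y$.

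Write $\xi=x\lambda$ with $\lambda\in\Lambda^+$. By \eqref{eq:KP}, the character of $\Phi(P(\xi))$ is $e^\nu$ times the character of
\[
\BX=\BB_{w*x}(\lambda)\setminus\bigcup_{v<w}\BB_{v*x}(\lambda).
\]
If $\langle\xi,\alpha_i^\vee\rangle\leqq0$, we can choose $x$ with $s_ix<x$. Then $w*x=(ws_i)*x$, so $\BX$ is empty and $\Phi(P(\xi))=0$.

Suppose $\langle\xi,\alpha_i^\vee\rangle>0$. The set $\BB_{w*x}(\lambda)$ is the union of the $i$-strings meeting $\BB_{(s_iw)*x}(\lambda)$. By (C1), $\BX$ is thus a union of $i$-strings from which the top elements have been removed. Since $\langle\nu,\alpha_i^\vee\rangle=1$, the character $c$ of $Y\otimes\Phi(P(\xi))$ is $s_i$-invariant, and so $c=\sd_ic$. For every $\xi'$ we have $\sd_i\ch P(\xi')=\ch P(\xi'')$ with $\langle\xi'',\alpha_i^\vee\rangle\leqq0$. The characters $\ch P(\xi')$ are linearly independent, so $\ch P(\xi)$ does not occur in $c$.
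\end{proof}

\subsection{}
We prove Theorem \ref{thm:ind} (iv). Let $\nu$ be regular, and let $\CN$ be the $O(H)$-module generated by the elements \eqref{eq:rel}. It contains $m'_\mu(\Ker m_\mu)\otimes1$.

We first show that $L_\Gamma\otimes1\subset\CN$ for every non-empty lower set $\Gamma$, by descending induction on $|\Gamma|$. We have $L_W=0$. For $\Gamma\ne W$, take a minimal element $w$ of $W\setminus\Gamma$ and put $\Gamma'=\Gamma\cup\{w\}$. If some $i$ satisfies \eqref{eq:desc}, then $L_\Gamma=L_{\Gamma'}$ and we are done.

Otherwise put
\[
\mu=\sum_{i\,:\,ws_i<w}\varpi_i,\qquad\mu'=\nu-\mu .
\]
The weight $\mu'$ is dominant because $\nu$ is regular. Since \eqref{eq:desc} never holds, $\langle\mu',\alpha_i^\vee\rangle>0$ whenever $s_iw<w$. Hence $w$ is the least element of its double coset $W_{J(\mu')}wW_{J(\mu)}$. Consequently the lower set
\[
\Gamma''=W_{J(\mu')}\Gamma W_{J(\mu)}
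\]
does not contain $w$, and $\Gamma'\cap\Gamma''=\Gamma$. By \eqref{eq:I} we have an exact sequence
\[
0\to\CI_{\Gamma'\cup\Gamma''}\to\CI_{\Gamma'}\oplus\CI_{\Gamma''}\to\CI_\Gamma\to0 .
\]
As $\nu$ is regular, \eqref{eq:van} and (T) give $R^1\Ind(\Bbbk_\nu\otimes\CI_{\Gamma'\cup\Gamma''})=0$. So $L_\Gamma=L_{\Gamma'}+L_{\Gamma''}$. The first summand lies in $\CN$ by induction, and the second by Proposition \ref{prop:key1}.

Each $m_{\varpi_i}$ is surjective, so $E(\nu)\otimes\chi_{\varpi_i}\subset E(\nu)\otimes1+\CN$. By iteration the same holds for $\chi_\lambda$ with $\lambda\in\Lambda^+$. Let $x\in\Ker\pi_\nu$. For large $n$, the element $x\chi_{n\rho}$ is then congruent modulo $\CN$ to an element of $(E(\nu)\otimes1)\cap\Ker\pi_\nu=L_{\{1\}}\otimes1$. Hence $x\in\CN$. This finishes the proof of Theorem \ref{thm:ind}.

\section{The algebra of differential operators}
\subsection{}
In this section $\Bbbk=\BF$, and we write $A_q(\nu)$, $O_q(G)$, $O_q(B)$ for $A(\nu)$, $O(G)$, $O(B)$. Let $c_\nu\in A_q(\nu)$ be the highest weight vector with $c_\nu(1)=1$. The generators of $D_q$ act on $\psi\in A_q$ by
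\[
\ell_\varphi\psi=\varphi\psi,\qquad\partial_u\psi=u\cdot\psi,\qquad\sigma_\lambda\psi=\psi\cdot k_\lambda .
\]
Let $\zD_q=A_q\otimes U_q(\Gg)\otimes\bigoplus_\lambda\BF e(\lambda)$ be the smash product. In it $e(\lambda)e(\lambda')=e(\lambda+\lambda')$, the $e(\lambda)$ commute with $U_q(\Gg)$, and
\[
u\varphi=\sum(u_{(0)}\cdot\varphi)u_{(1)},\qquad
e(\lambda)\varphi=q^{(\lambda,\mu)}\varphi e(\lambda)\qquad(\varphi\in A_q(\mu)).
\]
There is a surjection ${}^0p:\zD_q\to D_q$ sending $\varphi,u,e(\lambda)$ to $\ell_\varphi,\partial_u,\sigma_\lambda$. On each of $U_q(\Gg)$, $\zD_q$ and $D_q$ we use the adjoint action $\ad(u)P=\sum u_{(0)}P\,Su_{(1)}$.

Let $\{x_r\}\subset U_q(\Gn^+)$ and $\{y_r\}\subset U_q(\Gn^-)$ be bases of weights $\beta_r$ and $-\beta_r$, dual under the Drinfeld pairing $\tau$ of \cite{TR}. For $\varphi\in A_q(\mu)$ of weight $\xi$ put
\[
\Omega(\varphi)=\sum_r(y_r\cdot\varphi)x_rk_{-2\xi}e(2\mu)-\sum_r((Sx_r)\cdot\varphi)y_rk_{\beta_r}.
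\]
These elements lie in $\Ker{}^0p$ \cite[Lemma 4.1]{T1}. Let $I_q$ be the two-sided ideal they generate. By definition $\tilde D_q=\zD_q/I_q$, and $\tilde p$ is induced by ${}^0p$.

Let $U_q^e(\Gg)$ be the subalgebra generated by the $e_i$, $f_ik_i$ and $k_{2\lambda}$. It is the product $S(U_q(\Gn^-))\cdot\langle k_{2\lambda}\rangle\cdot U_q(\Gn^+)$, and $U_q(\Gg)=\bigoplus_{\lambda\in\Lambda/2\Lambda}U^e_q(\Gg)k_\lambda$. Let $D_q^{22}$ be generated by the $\ell_\varphi$, the $\partial_u$ with $u\in U^e_q(\Gg)$, and the $\sigma_{2\lambda}$. We shall use \cite[Theorem 4.1]{TR}, which states that
\begin{equation}\label{eq:TR}
D_q=\bigoplus_{\lambda,\mu\in\Lambda/2\Lambda}D_q^{22}\,\partial_{k_\lambda}\sigma_\mu .
\end{equation}

\subsection{}
The universal $R$-matrix and its transpose are
\[
\CR=\Bigl(\sum_rx_r\otimes y_r\Bigr)\Pi,\qquad\CR_{21}=\Bigl(\sum_ry_r\otimes x_r\Bigr)\Pi .
\]
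Here $\Pi(v\otimes u)=v\otimes k_{-\xi}u$ for $v$ of weight $\xi$. For a finite-dimensional module $V$, they act on $V\otimes U_q(\Gg)$ as invertible right $U_q(\Gg)$-linear operators. They satisfy the standard identities (see \cite{T0})
\begin{gather*}
\CR\Delta(u)=\Delta^{\rm op}(u)\CR,\qquad
(S\otimes1)\CR=(1\otimes S^{-1})\CR=\CR^{-1},\\
(\Delta\otimes1)\CR=\CR_{13}\CR_{23},\qquad(1\otimes\Delta)\CR=\CR_{13}\CR_{12}.
\end{gather*}
In particular $\CZ=\CR_{21}\CR$ commutes with all $\Delta(u)$.

For $g\in O_q(G)$ of weight $\xi$ under the left action, put
\begin{align*}
l^+(g)&=(g\otimes1)(\CR)=\sum_rg(x_r)\,y_rk_{-\xi},\\
l^-(g)&=(g\circ S^{-1}\otimes1)(\CR_{21}^{-1})=\sum_rg(S^{-2}y_r)\,x_rk_{-\xi}.
\end{align*}
Then $l^+$ is multiplicative and $l^-$ is anti-multiplicative. Define
\[
\kappa(g)=(g\circ S^{-1}\otimes1)(\CZ^{-1})=\sum l^+(g_{(1)})\,l^-(g_{(0)}).
\]
This is a form of the well-known Killing map (see \cite[7.1]{JoB}, \cite{T3}).

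\begin{lemma}\label{lem:kappa}
\begin{itemize}
\item[(i)] For $\varphi\in A_q(\mu)$ we have $\kappa(\varphi g)=l^+(\varphi)\kappa(g)k_{-\mu}$.
\item[(ii)] The map $\kappa:O_q(G)_\ad\to U_q(\Gg)$ commutes with the adjoint actions, and its image is $U^f_q(\Gg)$.
\item[(iii)] If $u\in U_q^e(\Gg)$, then $uk_{-2\lambda}\in\kappa(O_q(G))$ for all sufficiently dominant $\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have
\[
\kappa(\varphi g)=\sum l^+(\varphi_{(1)})\,\kappa(g)\,l^-(\varphi_{(0)}),
\]
and $\sum l^-(\varphi_{(0)})\otimes\varphi_{(1)}=k_{-\mu}\otimes\varphi$ by the definition of $A_q(\mu)$.

(ii) Since $\CZ^{-1}$ commutes with the coproduct,
\[
(1\otimes\ad(u))(\CZ^{-1})=\sum(Su_{(0)}\otimes1)\,\CZ^{-1}(u_{(1)}\otimes1).
\]
Applying $g\circ S^{-1}$ to the first factor gives the equivariance. So the image is an ad-stable subspace of $U_q^f(\Gg)$. It contains $\kappa(c_\lambda)=k_{-2\lambda}$ for $\lambda\in\Lambda^+$, and these elements generate $U^f_q(\Gg)$ under the adjoint action \cite[7.1]{JoB}.

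(iii) We give a proof that will also apply to integral forms. By (i) with $\varphi=c_\lambda$, the image of $\kappa$ is stable under multiplication by $k_{-2\lambda}$ for $\lambda\in\Lambda^+$. So $U'=\bigcup_{\lambda\in\Lambda^+}\kappa(O_q(G))k_{2\lambda}$ is a subspace containing all $k_{2\lambda}$ ($\lambda\in\Lambda$).

Take $\varphi\in A_q(\varpi_i)$ of weight $\varpi_i-\alpha_i$ with $\varphi(e_i)=1$. Then $l^+(\varphi)=(q_i^{-1}-q_i)f_ik_ik_{-\varpi_i}$. By (i), $U'$ is stable under left multiplication by $f_ik_i$.

Next let $\varphi'(u)$ be the coefficient of $f_iv_{\varpi_i}$ in $uv_{\varpi_i}$. As in (i) we get $\kappa(\varphi'g)=k_{-\varpi_i}\kappa(g)l^-(\varphi')$. Up to a power of $q$ we have $l^-(\varphi')=(q_i^{-1}-q_i)e_ik_{-\varpi_i}$. So $U'$ is stable under right multiplication by $e_i$. Hence $U'\supset U^e_q(\Gg)$.
\end{proof}

\subsection{}
Define a map commuting with the adjoint actions by
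\[
\jmath_\nu:E(\nu)\otimes O(H)\to\zD_q(\nu),\qquad
\varphi\otimes g\otimes\chi_\lambda\mapsto\varphi\,\kappa(g)\,e(-2\lambda).
\]

\begin{lemma}\label{lem:ker}
We have $\Ker({}^0p\circ\jmath_\nu)=\Ker\pi_\nu$.
\end{lemma}
\begin{proof}
For $P\in D_q$ let $\epsilon(P)$ be the linear form $\psi\mapsto(P\psi)(1)$ on $A_q$. We have
\[
(P\psi)(u)=\sum\epsilon(\ad(u_{(0)})P)(u_{(1)}\cdot\psi).
\]
So $P=0$ if and only if $\epsilon(\ad(u)P)=0$ for all $u$.

The elements of $A_q$ vanish on $\sum_if_iU_q(\Gg)$, and they separate the points of the quotient $U_q(\Gg)/\sum_if_iU_q(\Gg)\cong U_q(\Gb^+)$. We may thus regard $\epsilon(P)$ as an element of $U_q(\Gb^+)$, and
\begin{equation}\label{eq:eps}
\epsilon(\ell_\varphi\partial_u\sigma_\lambda)=\varphi(1)\,k_\lambda u\mod\textstyle\sum_if_iU_q(\Gg).
\end{equation}

For $g$ of weight $\xi$ under the left action, the class of $\kappa(g)$ is $\bar\kappa(g)=k_{-\xi}l^-(g)$. The formula for $l^-$ shows that $\bar\kappa(g)$ depends only on $g|_B$, and that $\bar\kappa:O_q(B)\to U_q(\Gb^+)$ is injective. Moreover $\bar\kappa(g\chi_\lambda)=k_{-2\lambda}\bar\kappa(g)$. Therefore
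\[
\epsilon\circ{}^0p\circ\jmath_\nu=\bar\kappa\circ\ev\circ\pi_\nu .
\]
An element of $M(\nu)$ is zero if and only if all its translates are killed by $\ev$. Since ${}^0p\circ\jmath_\nu$ and $\pi_\nu$ are equivariant, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:Omega}
The map $\jmath_\nu$ sends the elements \eqref{eq:rel} into $I_q$.
\end{lemma}
\begin{proof}
Regard $A_q(\mu)\otimes U_q(\Gg)$ as a subspace of $\zD_q$. For $\varphi\in A_q(\mu)$ of weight $\xi$, the formula $\CR^{-1}=(S\otimes1)\CR$ gives
\[
\Omega(\varphi)k_\xi=\CR_{21}(\varphi\otimes1)\,e(2\mu)-\CR^{-1}(\varphi\otimes1).
\]
By right linearity, $\CR_{21}(z)e(2\mu)-\CR^{-1}(z)\in I_q$ for every $z\in A_q(\mu)\otimes U_q(\Gg)$. Replacing $z$ by $\CR(z)$, we obtain
\begin{equation}\label{eq:Z}
\CZ(z)-z\,e(-2\mu)\in I_q .
\end{equation}

Consider the map
\[
\psi\otimes\varphi\otimes g\mapsto\psi\,\CZ(\varphi\otimes\kappa(g))\in A_q(\nu)\otimes U_q(\Gg).
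\]
It is equivariant, because $\CZ$ is right linear and commutes with all $\Delta(u)$. Evaluate the factor $A_q(\nu)$ at $1$. By Lemma \ref{lem:kappa} (i) the result is
\[
\psi(1)\,k_{-\mu}l^+(\varphi)\kappa(g)=\psi(1)\,k_{-\mu}\kappa(\varphi g)k_\mu
=\psi(1)\,\kappa(\ad(k_{-\mu})(\varphi g)).
\]
By \eqref{eq:m'} and Frobenius reciprocity, this map equals $(1\otimes\kappa)\circ m'_\mu$. For $x=\psi\otimes\varphi\otimes g$, the image of \eqref{eq:rel} is therefore $\psi$ times the element \eqref{eq:Z} with $z=\varphi\otimes\kappa(g)$.
\end{proof}

\subsection{}\label{ss:proofA}
We can now prove Theorem \ref{thm:A}.

The image of ${}^0p\circ\jmath_\nu$ is $D_q^f(\nu)$ by Lemma \ref{lem:kappa} (ii). So part (iii) follows from Lemma \ref{lem:ker} and Theorem \ref{thm:ind} (ii).

For part (i), let $P\in\zD_q(\nu)\cap\Ker{}^0p$. Write $P=\sum P_{\lambda,\mu}k_\lambda e(\mu)$, where $\lambda,\mu$ run over representatives of $\Lambda/2\Lambda$, and $P_{\lambda,\mu}$ involves only $A_q(\nu)$, $U_q^e(\Gg)$ and $e(2\Lambda)$. By \eqref{eq:TR} each $P_{\lambda,\mu}$ lies in $\Ker{}^0p$. By Lemma \ref{lem:kappa} (iii) we have $P_{\lambda,\mu}k_{-2\eta}=\jmath_\nu(x)$ for some $\eta$ and $x$. Lemma \ref{lem:ker} gives $\pi_\nu(x)=0$. If $\nu$ is regular, then $\jmath_\nu(x)\in I_q$ by Theorem \ref{thm:ind} (iv) and Lemma \ref{lem:Omega}. So $P\in I_q$, and $\tilde p$ is bijective in degree $\nu$.

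Now suppose $\langle\nu,\alpha_j^\vee\rangle=0$ for some $j$. Give $\zD_q$ a second grading, in which $e(\lambda)$ has degree $\langle\lambda,\alpha_j^\vee\rangle$, and $A_q$ and $U_q(\Gg)$ have degree zero. The space $I_q\cap\zD_q(\nu)$ is spanned by products $P\Omega(\varphi)P'$ with $\varphi\in A_q(\mu)$ and $\nu-\mu\in\Lambda^+$. For such $\mu$ we have $\langle\mu,\alpha_j^\vee\rangle=0$. Hence this space is homogeneous for the second grading.

Let $V=A_q(\varpi_j)$. The element
\[
x=c_\nu\otimes\ch_qV\otimes1-c_\nu\otimes1\otimes\theta(\ch V)
\]
is killed by $\pi_\nu$, so $\jmath_\nu(x)\in\Ker{}^0p$. The component of $\jmath_\nu(x)$ of second degree $-2$ is
\begin{equation}\label{eq:comp}
-c_\nu\sum_{\langle\lambda,\alpha_j^\vee\rangle=1}(\dim V_\lambda)\,q^{-(2\rho,\lambda)}e(-2\lambda).
\end{equation}
It contains the term $\lambda=\varpi_j$, so by \eqref{eq:eps} its image in $D_q$ is non-zero. Thus \eqref{eq:comp} is not in $I_q$, and by homogeneity neither is $\jmath_\nu(x)$. This proves (i).

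Finally, $A_q(\rho)\Ker\tilde p$ is contained in the regular components of $\Ker\tilde p$, so it is zero by (i). Conversely, $c_\rho P=0$ implies $\tilde p(P)=0$, because $A_q$ is a domain \cite[9.1]{JoB}. This proves (ii).

\section{Roots of unity}
\subsection{}
Specialize $q^{1/N}$ to a complex number, and let $\zeta\in\BC^\times$ be the resulting value of $q$. Assume
\begin{equation}\label{eq:zeta}
\zeta^{2d}\ne1\qquad(1\leqq d\leqq\max_i(\alpha_i,\alpha_i)/2).
\end{equation}
Let $\BA\subset\BF$ be the local ring of the specialization. Let $U_\BA$ be the De Concini--Kac form, generated by the $e_i,f_i,k_\lambda$. Let $A_\BA$ and $O_\BA(G)$ consist of the functions which take values in $\BA$ on the Lusztig form.

Under \eqref{eq:zeta}, the PBW monomials in undivided root vectors are bases of the two halves of $U_\BA$. The formula for $\tau$ on PBW bases then shows that each half is dual to the opposite half of the Lusztig form (see \cite[Chapter 38]{Lb}, \cite{T1}). In the sums of Section 5 we may therefore take the elements that act on functions from the Lusztig form, and the other elements from $U_\BA$. Thus $\Omega$, $\CR^{\pm1}$, $\CR_{21}$, $\kappa$ and $\jmath_\nu$ are defined over $\BA$. So are $m_\mu$ and $m'_\mu$. The proofs of Lemma \ref{lem:kappa} (iii) and Lemma \ref{lem:Omega} apply over $\BA$.

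Let $\zD_\BA=A_\BA\otimes U_\BA\otimes\bigoplus_\lambda\BA e(\lambda)$, and let $D_\BA$ be its image in $D_q$. Following \cite{T1}, put $D_\zeta=\BC\otimes_\BA D_\BA$. Let $\tilde D_\zeta$ be the quotient of $\BC\otimes_\BA\zD_\BA$ by the ideal generated by the $\Omega(\varphi)$.

\begin{theorem}\label{thm:zeta}
Let $\nu\in\Lambda^+$. The surjection $\tilde D_\zeta(\nu)\to D_\zeta(\nu)$ is bijective if and only if $\nu$ is regular.
\end{theorem}
\begin{proof}
The kernel is spanned by the image of $\zD_\BA(\nu)\cap\Ker{}^0p$. As in \ref{ss:proofA}, this module is spanned by elements $\jmath_\nu(x)k_\lambda e(\mu)$, where $x$ lies in the $\BA$-form of $E(\nu)\otimes O(H)$ and $\pi_\nu(x)=0$. The last condition says that $\ev\,\pi_\nu(ux)=0$ for all $u$ in the Lusztig form. It therefore passes to the specialization of $x$. If $\nu$ is regular, apply Theorem \ref{thm:ind} (iv) with $\Bbbk=\BC$, and then Lemma \ref{lem:Omega}. This shows that $\jmath_\nu(x)$ vanishes in $\tilde D_\zeta$.

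If $\nu$ is singular, the argument of \ref{ss:proofA} applies once we know that \eqref{eq:comp} is non-zero in $D_\zeta$. By \eqref{eq:eps}, $\epsilon$ maps $D_\BA(\nu)$ into $U_\BA\cap U_q(\Gb^+)$. In the image of \eqref{eq:comp}, the coefficient of $k_{-2\varpi_j}$ is a unit of $\BA$.
\end{proof}

\subsection{}
We now use the notation of \cite{T2}. Thus $U_\zeta=\BC\otimes_\BA U_\BA$ has Harish-Chandra center $Z_{\rm Har}$, and $\mathrm{Fr}_*\DD_{\CB_\zeta}$ is the sheaf of algebras on the ordinary flag manifold $\CB$ attached to $D_\zeta$. Its specialization at $t\in H$ is $\mathrm{Fr}_*\DD_{\CB_\zeta,t}$, and $\BC_t$ is the corresponding one-dimensional $Z_{\rm Har}$-module.

\begin{corollary}\label{cor:BB}
Let $\zeta$ be a primitive $\ell$-th root of unity. Assume that $\ell$ is odd, greater than the Coxeter number, prime to $|\Lambda/Q|$, and prime to $3$ in the exceptional types. Then
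\[
R\Gamma(\CB,\mathrm{Fr}_*\DD_{\CB_\zeta})\cong U_\zeta\otimes_{Z_{\rm Har}}\BC[\Lambda].
\]
If $t\in H$ is regular for the twisted action of $W$, then $R\Gamma$ is an equivalence
\[
D^b(\mathrm{Mod}_{\rm coh}(\mathrm{Fr}_*\DD_{\CB_\zeta,t}))\cong
D^b(\mathrm{Mod}_f(U_\zeta\otimes_{Z_{\rm Har}}\BC_t))
\]
between coherent modules and finitely generated modules.
\end{corollary}
\begin{proof}
Theorem \ref{thm:B} for $\Bbbk=\BC$ and $\nu=0$ establishes \cite[Conjecture 6.9]{T3}. By \cite[Proposition 7.11, Lemma 7.8]{T3} this implies \cite[Conjecture 2.6]{T2}, which gives the first assertion. The equivalence then follows from \cite[Theorem 2.8]{T2}. This chain of implications is recorded in \cite[1.5]{TK}.
\end{proof}

\begin{remark}
Tanisaki proved Lusztig's multiplicity formula for non-restricted $U_\zeta$-modules in \cite{T4} when $\ell$ is a prime power. As he explains in \cite[1.1]{TK}, the above computation of $R\Gamma$ is the only ingredient missing for general $\ell$. Corollary \ref{cor:BB} therefore removes the prime power hypothesis from that result, for $\ell$ as in the corollary.
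\end{remark}

\end{document}
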